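\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\Rin}{\mathsf{R}}
\newcommand{\LL}{\mathbf{L}}

\title[Nakayama functors and dualities for category $\cO$]{Nakayama functors and dualities for category $\cO$ of rational Cherednik algebras}
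\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two conjectures on the category $\cO$ of a rational Cherednik algebra, for all complex reflection groups and all parameters. The first one, due to Mazorchuk and Stroppel, says that the Serre functor is the composition of two Ringel dualities. The second one, due to Ginzburg, Guay, Opdam and Rouquier, says that the Knizhnik--Zamolodchikov functor commutes with the naive duality. Both isomorphisms are explicit: one is given by a residue, and the other by the leading coefficient of a Dunkl kernel at infinity. As a consequence, unitary modules have unitary monodromy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over the field $\CC$ of complex numbers. Let $W$ be a complex reflection group acting on a vector space $V$ of dimension $n$, and let $A = A(V,\gamma)$ be the rational Cherednik algebra with parameter $\gamma$ \cite{EG}. Ginzburg, Guay, Opdam and Rouquier \cite{GGOR} showed that its category $\cO(V,\gamma)$ is a highest weight category and studied three functors on it. These are the naive duality and the Ringel duality,
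\begin{equation*}
  (-)^{\dagger} : \cO(V,\gamma)^{\mathrm{op}} \to \cO(V^*,\gamma^{\dagger}),
  \qquad
  \Rin_{V} = \Ext^n_A(-,A)^{\dagger} : \cO(V,\gamma) \to \cO(V^*,\gamma),
\end{equation*}
and the Knizhnik--Zamolodchikov functor $\KZ$. The last one takes values in $W$-equivariant local systems on the complement $V_{\reg}$ of the reflecting hyperplanes.

The naive duality exchanges coordinates and Dunkl operators. For this reason $\KZ(M)$ and $\KZ(M^{\dagger})$ are defined by differential equations on two different spaces, $V_{\reg}$ and $V^*_{\reg}$. An invariant Hermitian form gives an antilinear identification $\sigma : V_{\reg} \to V^*_{\reg}$, and it was conjectured in \cite[Remark 5.20]{GGOR} that there is a natural isomorphism
\begin{equation}
  \label{eq:intro-GGOR}
  \sigma^*\KZ(M^{\dagger}) \cong \KZ(M)^{\vee}
  \quad (M \in \cO(V,\gamma)),
\end{equation}
where $(-)^{\vee}$ is the dual local system.

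Mazorchuk and Stroppel \cite{MS} described the Serre functor for the category $\cO$ of a semisimple Lie algebra. For rational Cherednik algebras, they conjectured \cite[Conjecture 4.12]{MS} that the Serre functor $\mathbb{S}$ of $D^b(\cO(V,\gamma))$ is obtained by applying the Ringel duality twice:
\begin{equation}
  \label{eq:intro-MS}
  \mathbb{S} \cong \LL\Rin_{V^*} \circ \LL\Rin_{V}.
\end{equation}
Here $\LL$ denotes the left derived functor, and the Ringel duality is normalized so as to send standard modules to costandard ones. Their method would give \eqref{eq:intro-MS} from \eqref{eq:intro-GGOR} together with a symmetrizing form on the Hecke algebra of $W$.

The closest earlier results that we know are the following. For a finite Coxeter group and real parameters, Shelley-Abrahamson \cite{SA} constructed the Dunkl weight function, which relates the contravariant form on a standard module to an invariant Hermitian form on its image under $\KZ$. For quantized symplectic resolutions, the relation between Serre functors, Ringel duality and wall-crossing functors is studied in \cite{BLPW,Lo}. The variety $(V \oplus V^*)/W$ has no symplectic resolution for most $W$, so that theory does not cover the general case. We are not aware of a proof of either conjecture for general $W$.

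In this paper, we prove \eqref{eq:intro-GGOR} and \eqref{eq:intro-MS} for every $W$ and every $\gamma$ (Theorems~\ref{thm:KZ-duality} and \ref{thm:Serre}). The two proofs are independent of each other. They use neither the classification of complex reflection groups nor any property of Hecke algebras. Both deal with matrix coefficients of objects of $\cO$, the one algebraically and the other analytically.

For a coalgebra $C$, the right exact Nakayama functor is $C \otimes_{C^*} (-)$ \cite{SS}. We use a formula of the same shape for $\cO$, in which $C \subset A^*$ is a bimodule containing the matrix coefficients of all objects of $\cO$. Let $\Gamma_X$ and $\Gamma_Y$ be the top local cohomology of $A$ with respect to its two polynomial subalgebras $X = S(V^*)$ and $Y = S(V)$. The main step for \eqref{eq:intro-MS} is an isomorphism of bimodules
\begin{equation}
  \label{eq:intro-factorization}
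  \Gamma_Y \otimes_A \Gamma_X \cong C.
\end{equation}
It comes from a trace on the left hand side, which is an analogue of Adler's trace on pseudo-differential operators \cite{Ad}. The two factors turn out to represent the two Ringel dualities.

For \eqref{eq:intro-GGOR}, we regard the identity map of $M$ as a holomorphic section $E(p,\lambda)$ of a flat bundle on $V_{\reg} \times V^*_{\reg}$. For the polynomial representation and generic parameters, this is the Dunkl kernel \cite{Du}. Up to an explicit non-zero scalar factor, the isomorphism \eqref{eq:intro-GGOR} at a point $p$ is given by the tensor
\begin{equation}
  \label{eq:intro-limit}
  \lim_{t \to +\infty} e^{-t|p|^2} E(tp, \sigma(p)),
\end{equation}
where the fibers are identified by parallel transport. We control this limit through the first order system satisfied by the $W$-translates of $E$, as R\"osler and de Jeu \cite{RdJ} did for the scalar Dunkl kernel of a real reflection group. The main step is to show that \eqref{eq:intro-limit} is non-degenerate for every $M$ and $\gamma$. This step is similar in spirit to the use of an extreme critical value in the Picard--Lefschetz arguments of Grinberg, Vilonen and Xue \cite{GVX}.

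\subsection*{Organization of this paper}

Section~\ref{sec:prelim} collects our conventions and the results of \cite{GGOR} that we need.

In Section~\ref{sec:Nakayama}, we introduce the bimodules $\Gamma_X$ and $\Gamma_Y$, construct the trace (Lemma~\ref{lem:trace}) and prove \eqref{eq:intro-factorization} (Lemma~\ref{lem:factorization}). We then identify the Ringel duality with local cohomology (Lemma~\ref{lem:Ringel}) and deduce \eqref{eq:intro-MS}.

In Section~\ref{sec:KZ}, we construct the kernel $E$ and the limit \eqref{eq:intro-limit}. We show that the limit is horizontal (Lemma~\ref{lem:limit}) and non-degenerate (Lemma~\ref{lem:nondegenerate}), which gives \eqref{eq:intro-GGOR}. Finally, we observe that $\KZ$ sends unitary modules to unitary local systems (Corollary~\ref{cor:unitary}). For Coxeter groups, this was proved in \cite{SA}.

\section{Preliminaries}
\label{sec:prelim}

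\subsection{Notations}

We fix a non-trivial finite group $W \subset GL(V)$ generated by complex reflections, and write $\mathcal{S}$ for the set of all reflections in $W$. The letters $y, p, q$ denote elements of $V$, and $x, \lambda$ denote elements of $V^*$. The pairing of $V^*$ and $V$ is written as $\langle x, y \rangle$.

We also fix a $W$-invariant positive definite Hermitian form $(\ ,\ )$ on $V$, linear in the first variable. The map
\begin{equation*}
  \sigma : V \to V^*, \quad p \mapsto \bar{p} := (-,p)
\end{equation*}
is antilinear and $W$-equivariant. For each reflecting hyperplane we choose a unit normal vector. For $s \in \mathcal{S}$, let $v_s$ be the vector chosen for the hyperplane of $s$, and set $\alpha_s = \bar{v}_s$. Then
\begin{equation}
  \label{eq:conjugate-root}
  \langle \bar{p}, v_s \rangle = \overline{\alpha_s(p)} \quad (p \in V).
\end{equation}
The sets $V_{\reg} \subset V$ and $V^*_{\reg} \subset V^*$ are defined by $\prod_s \alpha_s(p) \ne 0$ and $\prod_s \langle \lambda, v_s \rangle \ne 0$, respectively. They are connected, and $W$ acts freely on them by Steinberg's theorem \cite{St}.

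We set $X = S(V^*)$ and $Y = S(V)$, with their usual gradings. Their augmentation ideals are denoted by $\fm_X$ and $\fm_Y$.

\subsection{Rational Cherednik algebras}

Let $\gamma : \mathcal{S} \to \CC$ be a conjugation invariant function. The algebra $A = A(V,\gamma)$ is the quotient of $T(V \oplus V^*) \rtimes W$ by the relations
\begin{equation}
  \label{eq:relations}
  [x,x'] = 0, \quad [y,y'] = 0, \quad
  [y,x] = \langle x,y \rangle + \sum_{s \in \mathcal{S}} \gamma_s \langle \alpha_s, y \rangle \langle x, v_s \rangle s.
\end{equation}
It is Noetherian, and the multiplication gives linear isomorphisms \cite{EG}
\begin{equation}
  \label{eq:PBW}
  X \otimes \CC W \otimes Y \cong A \cong Y \otimes \CC W \otimes X.
\end{equation}

Set $\gamma^{\dagger}_s = \gamma_{s^{-1}}$ and $A^{\dagger} = A(V^*,\gamma^{\dagger})$. By \eqref{eq:relations}, there are an anti-isomorphism and an isomorphism
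\begin{align}
  \label{eq:psi}
  \psi : A \to A^{\dagger}, & \quad x \mapsto x, \quad y \mapsto y, \quad w \mapsto w^{-1}, \\
  \label{eq:Fourier}
  A(V^*,\gamma) \to A, & \quad x \mapsto x, \quad y \mapsto -y, \quad w \mapsto w.
\end{align}
We put
\begin{equation*}
  b_s = \frac{\gamma_s}{\det(s)^{-1}-1}, \qquad
  z = \sum_{s \in \mathcal{S}} b_s s, \qquad
  h = \sum_{i=1}^n x_i y_i - z,
\end{equation*}
where $\{x_i\}$ and $\{y_i\}$ are dual bases and $\det$ is the determinant on $V$. The element $z$ is central in $\CC W$. The Euler element $h$ commutes with $W$ and satisfies $[h,x] = x$ and $[h,y] = -y$. The corresponding constants for $A^{\dagger}$ are
\begin{equation}
  \label{eq:b-dagger}
  b^{\dagger}_s = b_{s^{-1}},
\end{equation}
and the Euler element of $A^{\dagger}$ is $\psi(h)$.

\subsection{Category $\cO$ and its dualities}
\label{subsec:O}

We call a left or right $A$-module \emph{$Y$-torsion} if each of its elements is killed by a power of $\fm_Y$, and define $X$-torsion modules likewise. Let $\cO_+ = \cO(V,\gamma)$ and $\cO_-$ be the categories of finitely generated left $A$-modules that are $Y$-torsion and $X$-torsion, respectively. The isomorphism \eqref{eq:Fourier} identifies $\cO_-$ with $\cO(V^*,\gamma)$. Thus every statement below has a \emph{mirror} statement, obtained by exchanging $X$ and $Y$.

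We use the following facts from \cite[Sections 2--4]{GGOR}.
\begin{enumerate}
\item The category $\cO_+$ is equivalent to the category of finite-dimensional modules over a finite-dimensional quasi-hereditary algebra. Its standard objects are $\Delta(U) = A \otimes_{Y \rtimes W} U$, where $U$ is a simple $W$-module on which $\fm_Y$ acts by zero. In particular, $\cO_+$ has finite global dimension, and its projective objects have standard filtrations and are free over $X$.
\item Every $M \in \cO_+$ is finitely generated over $X$. It is the direct sum of the generalized eigenspaces $M_a$ ($a \in \CC$) of $h$, and these are finite-dimensional. The eigenvalues lie in a finite union of sets of the form $a_0 + \ZZ_{\ge 0}$.
\item The graded dual
\begin{equation*}
  M^{\dagger} = \bigoplus_{a} M_a^* = \{ \varphi \in M^* \mid \text{$\varphi(\fm_X^N M) = 0$ for some $N$} \}
\end{equation*}
is a finitely generated $X$-torsion right $A$-module. By \eqref{eq:psi}, it is also an object of $\cO(V^*,\gamma^{\dagger})$. The functor $(-)^{\dagger}$ is exact and $M^{\dagger\dagger} \cong M$.
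\end{enumerate}
The same facts hold for right modules. In particular, the graded dual $U^{\dagger}$ of a finitely generated $Y$-torsion right $A$-module $U$ belongs to $\cO_-$. For $M \in \cO_+$, the right module $\Ext^n_A(M,A)$ is of this kind (see also Lemma~\ref{lem:Ext}).

\begin{definition}
The \emph{Ringel duality functors} are
\begin{equation*}
  \Rin_{\pm} : \cO_{\pm} \to \cO_{\mp}, \quad M \mapsto \Ext^n_A(M,A)^{\dagger}.
\end{equation*}
\end{definition}

By \cite[Section 4]{GGOR}, these functors send standard objects to costandard ones and exhibit $\cO_+$ and $\cO_-$ as Ringel duals of each other. They are the functors $\Rin_V$ and $\Rin_{V^*}$ of the introduction.

\begin{remark}
Using \eqref{eq:Fourier} twice gives the automorphism $x \mapsto -x$, $y \mapsto -y$, $w \mapsto w$ of $A$. The operator $\exp(\pi i h)$ is a natural isomorphism between an object of $\cO_+$ and its twist by this automorphism. Hence \eqref{eq:intro-MS} does not depend on the choice of signs in \eqref{eq:Fourier}.
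\end{remark}

\subsection{The Knizhnik--Zamolodchikov functor}

For $M \in \cO_+$, the localization $M_{\reg} = \CC[V_{\reg}] \otimes_X M$ is an $A$-module, and $M \to M_{\reg}$ is $A$-linear. By \cite[Section 5]{GGOR}, $M_{\reg}$ is the module of algebraic sections of a $W$-equivariant vector bundle $\cM$ on $V_{\reg}$, and
\begin{equation*}
  \nabla^{\KZ}_y = y - \sum_{s \in \mathcal{S}} b_s \frac{\langle \alpha_s, y \rangle}{\alpha_s}(s-1)
  \quad (y \in V)
\end{equation*}
is a $W$-equivariant flat connection on $\cM$. Its horizontal holomorphic sections form the local system $\KZ(M)$. The functor $\KZ$ is exact.

Most of our computations use the $W$-equivariant flat connection
\begin{equation}
  \label{eq:nabla}
  \nabla = \nabla^{\KZ} - \sum_{s} b_s \, d\log\alpha_s,
  \qquad \text{that is,} \qquad
  \nabla_y = y - \sum_{s} b_s \frac{\langle \alpha_s, y \rangle}{\alpha_s} s.
\end{equation}
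The same constructions for $A^{\dagger}$ give a bundle $\cM^{\dagger}$ on $V^*_{\reg}$ with two connections, for which we use the same symbols. The fiber of $\cM$ at $p$ is denoted by $\cM(p)$.

\subsection{Nakayama functors and Serre functors}
\label{subsec:Nakayama}

Let $\mathcal{A}$ be the category of finite-dimensional modules over a finite-dimensional algebra $B$. Its \emph{Nakayama functor} is $\Nak = B^* \otimes_B (-)$; see \cite{FSS} for an intrinsic definition. Up to isomorphism, it is the unique right exact endofunctor admitting natural isomorphisms
\begin{equation}
  \label{eq:Nakayama}
  \Hom_{\mathcal{A}}(Q, \Nak(P)) \cong \Hom_{\mathcal{A}}(P,Q)^*
\end{equation}
for projective objects $P$ and $Q$. A \emph{Serre functor} \cite{BK} of $D^b(\mathcal{A})$ is an autoequivalence $\mathbb{S}$ with natural isomorphisms $\Hom(M',\mathbb{S}M) \cong \Hom(M,M')^*$. If $B$ has finite global dimension, then $\LL\Nak$ is a Serre functor \cite[Chapter I, Section 4.6]{Ha}.

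\section{Nakayama functor for category $\cO$}
\label{sec:Nakayama}

\subsection{Local cohomology bimodules}

Let $\eta_1, \dots, \eta_n$ be homogeneous free generators of $Y^W$. For $J \subset \{1,\dots,n\}$, we set $\eta_J = \prod_{j \in J} \eta_j$. Since the $\eta_j$ form a regular sequence in $Y$ generating an $\fm_Y$-primary ideal, the \v{C}ech complex
\begin{equation}
  \label{eq:Cech-Y}
  0 \to Y \to \bigoplus_{|J|=1} Y[\eta_J^{-1}] \to \dots \to \bigoplus_{|J|=n} Y[\eta_J^{-1}] \to I_Y \to 0
\end{equation}
is exact, where $I_Y = H^n_{\fm_Y}(Y)$. We recall the standard properties of this module (see \cite[Sections 3.5 and 3.6]{BH}). It is an injective $Y$-module concentrated in degrees $\le -n$. Its socle is the component of degree $-n$, which is isomorphic to $(\Lambda^n V)^*$ as a $W$-module. We fix a non-zero linear form $\res : I_Y \to \CC$ vanishing in degrees $< -n$. Then the pairing $(g,G) \mapsto \res(Gg)$ identifies $I_Y$ with the graded dual of $Y$.

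We define $I_X$ and $\res : I_X \to \CC$ in the same way. For $w \in W$, $g \in I_Y$ and $f \in I_X$, we have
\begin{equation}
  \label{eq:res-W}
  \res(w(g)) = \det(w)^{-1} \res(g), \qquad \res(w(f)) = \det(w)\, \res(f).
\end{equation}

An element $\eta \in Y^W$ commutes with $Y \rtimes W$, and $[\eta,x] \in Y \rtimes W$ for $x \in V^*$. Hence $[\eta,-]$ is locally nilpotent on $A$, and the powers of $\eta$ form a two-sided Ore set. By \eqref{eq:PBW}, tensoring \eqref{eq:Cech-Y} with $A$ over $Y$, on either side, gives an exact sequence of $A$-bimodules
\begin{equation}
  \label{eq:Cech-A}
  0 \to A \to \bigoplus_{|J|=1} A[\eta_J^{-1}] \to \dots \to \bigoplus_{|J|=n} A[\eta_J^{-1}] \to \Gamma_Y \to 0,
\end{equation}
which defines the bimodule $\Gamma_Y$. It contains $I_Y$, and the multiplication gives
\begin{equation}
  \label{eq:Gamma}
  I_Y \otimes \CC W \otimes X \cong I_Y \otimes_Y A \cong \Gamma_Y \cong A \otimes_Y I_Y \cong X \otimes \CC W \otimes I_Y.
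\end{equation}
Thus, on each of the two sides, $\Gamma_Y$ is $Y$-torsion and injective over $Y$. The bimodule $\Gamma_X$ is defined by the mirror construction.

\begin{lemma}
\label{lem:commutator}
For $x \in V^*$ and $g \in I_Y$, the element $xg - gx$ of $\Gamma_Y$ is a sum of elements $g'w$ with $w \in W$ and $g' \in I_Y$ of degree $< -n$.
\end{lemma}
\begin{proof}
Let $\eta = \eta_1 \cdots \eta_n$. By \eqref{eq:relations} and the Leibniz rule, $[x,-]$ maps $Y$ to $Y \rtimes W$ and lowers the degree by one. Since $[x,\eta^{-1}] = -\eta^{-1}[x,\eta]\eta^{-1}$, it also maps $Y[\eta^{-1}]$ to $Y[\eta^{-1}] \rtimes W$ and lowers the degree by one. The claim follows because $I_Y$ is concentrated in degrees $\le -n$.
\end{proof}

\begin{lemma}
\label{lem:Ext}
For $M \in \cO_+$ and $i \ge 0$, there is a natural isomorphism
\begin{equation*}
  \Ext^i_A(M,A) \cong \Ext^{i-n}_A(M,\Gamma_Y)
\end{equation*}
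of right $A$-modules. If $M$ has a standard filtration, then these modules vanish for $i \ne n$.
\end{lemma}
\begin{proof}
Let $J \ne \emptyset$. The ring $A[\eta_J^{-1}]$ is flat over $A$, and $A[\eta_J^{-1}] \otimes_A M = 0$. Hence $\Ext^{\bullet}_A(M, A[\eta_J^{-1}]) = 0$, and the first claim follows from \eqref{eq:Cech-A} by dimension shifting. For $j > 0$, we have
\begin{equation*}
  \Ext^j_A(\Delta(U),\Gamma_Y) \cong \Ext^j_Y(U,\Gamma_Y)^W = 0
\end{equation*}
by the injectivity of $\Gamma_Y$ over $Y$. This gives the second claim.
\end{proof}

In particular, $\Rin_+ \cong \Hom_A(-,\Gamma_Y)^{\dagger}$. This functor is right exact, and it preserves short exact sequences of modules with standard filtrations.

\subsection{The residue trace}

By \eqref{eq:Gamma} and its mirror, we have
\begin{equation*}
  \Gamma_Y \otimes_A \Gamma_X \cong I_Y \otimes_Y A \otimes_X I_X \cong I_Y \otimes \CC W \otimes I_X.
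\end{equation*}

\begin{definition}
The \emph{residue trace} is the linear form $\tau_+$ on $\Gamma_Y \otimes_A \Gamma_X$ given by
\begin{equation*}
  \tau_+(gw \otimes f) = \delta_{w,1} \, \res(g) \, \res(f)
  \quad (g \in I_Y,\ w \in W,\ f \in I_X).
\end{equation*}
Its mirror is denoted by $\tau_- : \Gamma_X \otimes_A \Gamma_Y \to \CC$.
\end{definition}

\begin{lemma}
\label{lem:trace}
We have $\tau_{\pm}(a\beta) = \tau_{\pm}(\beta a)$ for all $a \in A$ and all $\beta$ in the domain of $\tau_{\pm}$.
\end{lemma}
\begin{proof}
It is enough to treat $\tau = \tau_+$, $\beta = gw \otimes f$ and a generator $a$ of $A$. For $u \in W$, the equation \eqref{eq:res-W} gives
\begin{equation*}
  \tau(u\beta) = \delta_{uw,1} \det(u)^{-1} \res(g) \res(f) = \tau(gwu \otimes u^{-1}(f)) = \tau(\beta u).
\end{equation*}
Let $x \in V^*$. By Lemma~\ref{lem:commutator}, $\tau$ vanishes on $(xg - gx)w \otimes f$. Thus
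\begin{equation*}
  \tau(x\beta) = \tau(gw \otimes w^{-1}(x) f) = \delta_{w,1} \res(g) \res(fx) = \tau(\beta x).
\end{equation*}
Let $y \in V$. By the mirror of Lemma~\ref{lem:commutator}, $\tau$ vanishes on $gw \otimes (fy - yf)$. Thus
\begin{equation*}
  \tau(\beta y) = \tau(g\, w(y)\, w \otimes f) = \delta_{w,1} \res(yg) \res(f) = \tau(y\beta). \qedhere
\end{equation*}
\end{proof}

The dual space $A^*$ is an $A$-bimodule by $(a \varphi a')(c) = \varphi(a'ca)$. It has the sub-bimodule
\begin{equation*}
  C = \{ \varphi \in A^* \mid \text{$\varphi(\fm_X^N A + A \fm_Y^N) = 0$ for some $N$} \},
\end{equation*}
as the next lemma shows. Note that $C$ contains the matrix coefficient $a \mapsto \varphi(am)$ for all $M \in \cO_+$, $m \in M$ and $\varphi \in M^{\dagger}$.

\begin{lemma}
\label{lem:factorization}
The map
\begin{equation*}
  \Gamma_Y \otimes_A \Gamma_X \to A^*, \quad \beta \mapsto (c \mapsto \tau_+(c\beta))
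\end{equation*}
is an injective homomorphism of $A$-bimodules with image $C$.
\end{lemma}
\begin{proof}
It is a homomorphism of bimodules by Lemma~\ref{lem:trace}. For $F \in X$, $u \in W$ and $G \in Y$, the same lemma gives
\begin{equation*}
  \tau_+(FuG \cdot (gw \otimes f)) = \tau_+(uGgw \otimes fF)
  = \delta_{uw,1} \det(u)^{-1} \res(Gg) \res(fF).
\end{equation*}
Hence the map identifies $I_Y \otimes \CC W \otimes I_X$ with the tensor product of the graded duals of $Y$, $\CC W$ and $X$. By \eqref{eq:PBW}, this subspace of $A^*$ is $C$.
\end{proof}

\subsection{Ringel duality as local cohomology}

The other trace $\tau_-$ yields the following description of the Ringel duality.

\begin{lemma}
\label{lem:Ringel}
There are isomorphisms of functors
\begin{equation*}
  \Rin_+ \cong \Gamma_X \otimes_A (-)
  \quad \text{and} \quad
  \Rin_- \cong \Gamma_Y \otimes_A (-).
\end{equation*}
\end{lemma}
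\begin{proof}
The second isomorphism is the mirror of the first. For $M \in \cO_+$, we define
\begin{equation*}
  \kappa_M : \Gamma_X \otimes_A M \to \Hom_A(M,\Gamma_Y)^*,
  \quad
  \kappa_M(\xi \otimes m)(\theta) = \tau_-(\xi \otimes \theta(m)).
\end{equation*}
This map is natural in $M$, and it is $A$-linear by Lemma~\ref{lem:trace}. Its source is $X$-torsion, so it takes values in $\Hom_A(M,\Gamma_Y)^{\dagger} \cong \Rin_+(M)$.

First let $M = A/A\fm_Y$. Then $\Gamma_X \otimes_A M \cong I_X \otimes \CC W$. The space $\Hom_A(M,\Gamma_Y)$ consists of the elements of $\Gamma_Y$ killed by $\fm_Y$ from the left. By \eqref{eq:Gamma}, it equals $g_0 \otimes \CC W \otimes X$, where $g_0$ is the element of the socle of $I_Y$ with $\res(g_0) = 1$. For $f \in I_X$, $w,u \in W$ and $F \in X$, we compute
\begin{equation*}
  \tau_-(fw \otimes g_0 u F) = \tau_-(Ffwu \otimes u^{-1}(g_0)) = \delta_{wu,1} \det(u) \res(Ff).
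\end{equation*}
Thus $\kappa_M$ is an isomorphism onto $\Rin_+(M)$. Every standard module is a direct summand of $A/A\fm_Y$, so the same holds for standard modules.

The functor $\Gamma_X \otimes_A (-) \cong I_X \otimes_X (-)$ preserves short exact sequences of modules with standard filtrations, since such modules are free over $X$. So does $\Rin_+$ by Lemma~\ref{lem:Ext}. By the five lemma, $\kappa_M$ is an isomorphism whenever $M$ has a standard filtration, and in particular for projective $M$. As both functors are right exact, it is an isomorphism for all $M$.
\end{proof}

\subsection{The Serre functor}

We need one more lemma to pass to derived categories. Note that a $Y$-torsion left $A$-module is the union of its submodules belonging to $\cO_+$. Hence, if $P$ is a projective object of $\cO_+$, then $\Hom_A(P,-)$ is exact on the category of all $Y$-torsion left $A$-modules.

\begin{lemma}
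\label{lem:acyclic}
If $P \in \cO_+$ is projective, then the higher left derived functors of $\Rin_-$ vanish on $\Rin_+(P)$.
\end{lemma}
\begin{proof}
Consider the Koszul complex $\Gamma_Y \otimes \Lambda^{\bullet} V^*$ computing $\Ext^{\bullet}_Y(\CC,\Gamma_Y)$ for the right action of $Y$. It is a complex of $Y$-torsion left $A$-modules. It is exact in positive degrees, because $\Gamma_Y$ is an injective right $Y$-module. Applying $\Hom_A(P,-)$, we obtain
\begin{equation*}
  \Ext^i_Y(\CC, \Hom_A(P,\Gamma_Y)) = 0 \quad (i > 0).
\end{equation*}
Taking the graded dual of the Koszul complex gives $\Tor_i^Y(\CC,\Rin_+(P)) = 0$ for $i > 0$. Therefore the finitely generated graded $Y$-module $\Rin_+(P)$ is free.

By Lemma~\ref{lem:Ringel}, we have $\Rin_- \cong I_Y \otimes_Y (-)$ on underlying vector spaces. Since projective objects of $\cO_-$ are free over $Y$, the $i$-th derived functor of $\Rin_-$ is $\Tor_i^Y(I_Y,-)$. The claim follows.
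\end{proof}

Part (a) below is the counterpart for $\cO_+$ of the formula for the right exact Nakayama functor of a coalgebra in \cite{SS}. Part (b) is the conjecture of Mazorchuk and Stroppel.

\begin{theorem}
\label{thm:Serre}
For every $W$ and $\gamma$, the following hold.
\begin{enumerate}
\item[\rm (a)] The Nakayama functor of $\cO_+$ is isomorphic to $C \otimes_A (-)$ and to $\Rin_- \circ \Rin_+$.
\item[\rm (b)] The functor $\LL\Rin_- \circ \LL\Rin_+$ is a Serre functor of $D^b(\cO_+)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemmas~\ref{lem:factorization} and \ref{lem:Ringel}, we have $\Rin_- \circ \Rin_+ \cong C \otimes_A (-)$. In particular, the latter is a right exact endofunctor of $\cO_+$. We verify \eqref{eq:Nakayama} for it.

Let $P, Q \in \cO_+$ be projective. Homomorphisms $Q \to A^*$ correspond to linear forms $\varphi$ on $Q$. Since $Q$ is finitely generated and $Y$-torsion, such a homomorphism takes values in $C$ if and only if $\varphi(\fm_X^N Q) = 0$ for some $N$. Hence $\Hom_A(Q,C) \cong Q^{\dagger}$ as right $A$-modules.

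For a finitely generated left $A$-module $M$, there is a natural map
\begin{equation*}
  \Hom_A(Q,C) \otimes_A M \to \Hom_A(Q, C \otimes_A M).
\end{equation*}
It is bijective for $M = A$. Both sides are right exact in $M$, because $C \otimes_A M$ is $Y$-torsion. So the map is always bijective, and $\Hom_A(Q, C \otimes_A P) \cong Q^{\dagger} \otimes_A P$. Finally, the $Y$-torsion part of $(Q^{\dagger})^*$ is $Q^{\dagger\dagger} \cong Q$, and thus
\begin{equation*}
  (Q^{\dagger} \otimes_A P)^* \cong \Hom_A(P,(Q^{\dagger})^*) \cong \Hom_A(P,Q).
\end{equation*}
This space is finite-dimensional, and all the isomorphisms are natural in $P$ and $Q$. This proves \eqref{eq:Nakayama}.

(b) By Lemma~\ref{lem:acyclic} and (a), we have $\LL\Rin_- \circ \LL\Rin_+ \cong \LL(\Rin_- \circ \Rin_+) \cong \LL\Nak$. This is a Serre functor since $\cO_+$ has finite global dimension.
\end{proof}

\section{The KZ functor and the naive duality}
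\label{sec:KZ}

\subsection{The Dunkl kernel of a module}

Let $M \in \cO_+$. Elements of $M \otimes M^{\dagger}$ define sections of the $W \times W$-equivariant bundle $\cM \boxtimes \cM^{\dagger}$ on $V_{\reg} \times V^*_{\reg}$. We equip this bundle with the flat connection $\nabla$ given by \eqref{eq:nabla} on each factor. Until Subsection~\ref{subsec:main}, horizontality and parallel transport refer to $\nabla$.

Let $e_a \in M_a \otimes M_a^*$ be the element corresponding to the identity map of $M_a$. With $M^{\dagger}$ regarded as a left $A^{\dagger}$-module, we have
\begin{equation}
  \label{eq:e-relations}
  (y \otimes 1) e_a = (1 \otimes y) e_{a-1}, \quad
  (1 \otimes x) e_a = (x \otimes 1) e_{a-1}, \quad
  (w \otimes w) e_a = e_a.
\end{equation}
Here $x \otimes 1$ and $1 \otimes y$ act on sections as the multiplication by the functions $\langle x,p \rangle$ and $\langle \lambda,y \rangle$ of $(p,\lambda)$, respectively.

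\begin{lemma}
\label{lem:kernel}
The series $E = \sum_a e_a$ converges locally uniformly to a holomorphic section of $\cM \boxtimes \cM^{\dagger}$. The sections $E_w = (w \otimes 1)E$ $(w \in W)$ satisfy
\begin{equation}
  \label{eq:system}
  \nabla E_w = d\langle w\lambda, p \rangle \, E_w
  - \sum_{s \in \mathcal{S}} b_s \big( d\log\alpha_s(p) \, E_{sw} + d\log\langle \lambda, v_s \rangle \, E_{ws} \big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu$ be the endomorphism of $M$ that equals $h - a$ on $M_a$. It is $A$-linear. By \eqref{eq:e-relations},
\begin{equation}
  \label{eq:recursion}
  ((a + \nu + z) \otimes 1) e_a = \sum_i (x_i y_i \otimes 1) e_a = \langle \lambda, p \rangle \, e_{a-1}.
\end{equation}
Choose a $W \times W$-invariant Hermitian metric on the bundle. Let $\|\cdot\|$ be the supremum norm of sections over a $W \times W$-stable compact set. The operators $\nu \otimes 1$ and $z \otimes 1$ and the multiplication by $\langle \lambda,p \rangle$ are bounded for this norm. By \eqref{eq:recursion}, there is a constant $K$ such that
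\begin{equation*}
  (|a| - K) \|e_a\| \le K \|e_{a-1}\|
\end{equation*}
for all $a$. Since $a$ runs over finitely many sets $a_0 + \ZZ_{\ge 0}$, the ratio test gives $\sum_a \|e_a\| < \infty$.

The series can be differentiated term by term. From \eqref{eq:e-relations}, we get
\begin{equation*}
  (y \otimes 1) E_w = \langle w\lambda, y \rangle E_w, \quad
  (1 \otimes x) E_w = \langle wx, p \rangle E_w, \quad
  (1 \otimes s^{-1}) E_w = E_{ws}.
\end{equation*}
Substituting these in \eqref{eq:nabla} for $A$ and $A^{\dagger}$, and using \eqref{eq:b-dagger}, we obtain \eqref{eq:system}.
\end{proof}

\begin{definition}
We call $E$ the \emph{Dunkl kernel} of $M$.
\end{definition}

\subsection{An estimate for ordinary differential equations}

The sum over $s$ in \eqref{eq:system} does not involve $E_w$ itself. This is the reason for using $\nabla$, and it allows us to apply the following quantitative lemma of Levinson type. For a tuple $G = (G_w)_{w \in W}$ of vectors in a finite-dimensional normed space, we write $\|G\| = \max_w |G_w|$.

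\begin{lemma}
\label{lem:ODE}
Let $u \in W$, and let $\rho$, $K$ and $T$ be positive numbers with $T \ge 3(K+K^2)/\rho$. Suppose that $G(r)$ $(r \ge 0)$ satisfies
\begin{equation*}
  G_w' = d_w G_w + \sum_{w' \ne w} B_{w,w'}(r) G_{w'} \quad (w \in W),
\end{equation*}
where the constants $d_w$ and the continuous scalar functions $B_{w,w'}$ satisfy
\begin{equation*}
  d_u = 0, \qquad
  \mathrm{Re}\, d_w \le -\rho \quad (w \ne u), \qquad
  \sum_{w' \ne w} |B_{w,w'}(r)| \le \frac{K}{T+r} \quad (w \in W).
\end{equation*}
Then the following hold.
\begin{enumerate}
\item[\rm (a)] $\|G(r)\| \le \frac{3}{2} \|G(0)\|$ for all $r \ge 0$.
\item[\rm (b)] $G_w(r) \to 0$ as $r \to \infty$ for $w \ne u$.
\item[\rm (c)] $G_u(r)$ has a limit $\ell$, and $|\ell - G_u(0)| \le \frac{1}{2}\|G(0)\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\beta(r) = K/(T+r)$ and $\varepsilon = (K+K^2)/(\rho T) \le 1/3$. Fix $R > 0$, and let $N$ be the maximum of $\|G\|$ on $[0,R]$. For $w \ne u$ and $r \le R$, variation of constants gives
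\begin{equation}
  \label{eq:Duhamel}
  |G_w(r)| \le e^{-\rho r} \|G(0)\| + N \int_0^r e^{-\rho(r-t)} \beta(t) \, dt
  \le \|G(0)\| + \varepsilon N.
\end{equation}
We also have $|G_u'(r)| \le \beta(r) \max_{w \ne u} |G_w(r)|$. We insert the first bound of \eqref{eq:Duhamel} here and integrate. Since $\beta$ is decreasing,
\begin{equation}
  \label{eq:variation}
  \int_0^R |G_u'(r)| \, dr \le \frac{N\beta(0)}{\rho} + \frac{N}{\rho} \int_0^{\infty} \beta(t)^2 \, dt = \varepsilon N.
\end{equation}
Hence $N \le \|G(0)\| + \varepsilon N$, which proves (a). Now (c) follows from \eqref{eq:variation}. Part (b) follows from \eqref{eq:Duhamel}, since $\beta(t) \to 0$.
\end{proof}

\subsection{The leading coefficient}

For $p \in V_{\reg}$, $t > 0$ and $w \in W$, we define
\begin{equation*}
  G_w(p,t) \in \cM(p) \otimes \cM^{\dagger}(\bar{p})
\end{equation*}
to be the parallel transport of $e^{-t|p|^2} E_w(tp,\bar{p})$ along the ray $\RR_{>0}\, p \times \{\bar{p}\}$. We also set
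\begin{equation*}
  \rho(p) = \tfrac{1}{2} \min_{w \ne 1} |wp - p|^2.
\end{equation*}
This is a positive continuous function on $V_{\reg}$.

\begin{lemma}
\label{lem:limit}
As $t \to +\infty$, we have $G_w(p,t) \to 0$ for $w \ne 1$, and $G_1(p,t)$ has a limit $L_M(p)$. The section $L_M$ of $\cM \otimes \sigma^*\cM^{\dagger}$ is horizontal and $W$-invariant. For a morphism $\phi : M \to M'$ in $\cO_+$, we have
\begin{equation}
  \label{eq:dinatural}
  (\phi \otimes 1) L_M = (1 \otimes \phi^{\dagger}) L_{M'}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:system},
\begin{equation*}
  \frac{\partial G_w}{\partial t} = \big( (p,wp) - |p|^2 \big) G_w - \frac{1}{t} \sum_s b_s G_{sw}.
\end{equation*}
The number $(p,wp) - |p|^2$ is zero for $w = 1$, and its real part is $-\frac{1}{2}|wp-p|^2$. Hence Lemma~\ref{lem:ODE} applies to $r \mapsto G(p,T+r)$ with $u = 1$, $K = 1 + \sum_s |b_s|$ and $T$ large. This proves the first claim.

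Let $c : [0,1] \to V_{\reg}$ be a smooth path. The pullback of $\cM \boxtimes \cM^{\dagger}$ along the map $(r,t) \mapsto (t\,c(r), \sigma(c(r)))$ is a flat bundle on $[0,1] \times \RR_{>0}$. We trivialize it by horizontal sections. In the equation \eqref{eq:system} for $w = 1$, the first term cancels against the derivative of $e^{-t|c(r)|^2}$. Using \eqref{eq:conjugate-root}, we obtain
\begin{equation*}
  G_1(c(1),t) - G_1(c(0),t)
  = - \sum_s b_s \int_0^1 G_s(c(r),t) \, \frac{d}{dr} \log|\alpha_s(c(r))|^2 \, dr.
\end{equation*}
Since $\rho(c(r))$ has a positive lower bound, one $T$ works in Lemma~\ref{lem:ODE} for all points of the path. By part (a) of that lemma, the integrands are uniformly bounded for $t \ge T$. They tend to zero pointwise, because $s \ne 1$. By dominated convergence, $L_M(c(1))$ is the parallel transport of $L_M(c(0))$. Thus $L_M$ is horizontal.

The $W$-invariance follows from $(w \otimes w)E = E$ and the equivariance of $\sigma$ and $\nabla$. The analogue of \eqref{eq:dinatural} holds for each $e_a$, since both sides then correspond to $\phi : M_a \to M'_a$. The bundle maps induced by $\phi$ and $\phi^{\dagger}$ are horizontal, so the identity passes to the limit.
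\end{proof}

\subsection{Non-degeneracy}

We now show that the leading coefficient cannot vanish. The idea is to start far from all the hyperplanes, to pick the index $u \in W$ for which $E_u$ is largest there, and to move in the direction in which $E_u$ has the largest exponent.

\begin{lemma}
\label{lem:nondegenerate}
Let $M \in \cO_+$ be a simple object with $M_{\reg} \ne 0$. Let $p \in V_{\reg}$, and let $g$ be a non-zero linear form on $\cM^{\dagger}(\bar{p})$. Then $(1 \otimes g) L_M(p) \ne 0$.
\end{lemma}
\begin{proof}
We consider the holomorphic sections $m_w = (1 \otimes g) E_w(-,\bar{p})$ of $\cM$. We have $m_w = w \cdot m_1$ and, by \eqref{eq:system},
\begin{equation}
  \label{eq:system-m}
  \nabla_y m_w = (y,wp) \, m_w - \sum_s b_s \frac{\langle \alpha_s, y \rangle}{\alpha_s} m_{sw}
  \quad (y \in V).
\end{equation}

\emph{Step 1. The tuple $(m_w)_{w \in W}$ vanishes nowhere on $V_{\reg}$.}
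The fiber $\cM^{\dagger}(\bar{p})$ is a quotient of $M^{\dagger} = \bigoplus_a M_a^*$, so $g$ defines a non-zero linear form on $M^{\dagger}$. Its restriction to $M_a^*$ is the element $(1 \otimes g)e_a$ of $M_a$. Hence one of these elements is non-zero. It is also non-zero as a section of $\cM$, because $M \to M_{\reg}$ is injective by the simplicity of $M$.

Again by simplicity, the eigenvalues of $h$ on $M$ lie in one coset $a_0 + \ZZ$. Letting $\zeta \in \CC^{\times}$ act on $M_{a_0+k}$ by $\zeta^k$, we make $\cM$ a $\CC^{\times}$-equivariant bundle. The sections $(1 \otimes g)e_a$ are then the Fourier components of their locally uniform sum $m_1$ for the action of the unit circle. Therefore $m_1 \ne 0$. Since \eqref{eq:system-m} is a homogeneous linear system on a connected manifold, the claim follows.

\emph{Step 2. Choice of a starting point.}
We choose $q \in V$ such that
\begin{equation*}
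  \alpha_s(q)/\alpha_s(wp) \notin \RR \quad (s \in \mathcal{S},\ w \in W).
\end{equation*}
This only excludes finitely many real hyperplanes. There is then $\delta > 0$ such that
\begin{equation}
  \label{eq:far}
  |\alpha_s(tq + r\,wp)| \ge \delta(t + r) \quad (t, r \ge 0,\ s \in \mathcal{S},\ w \in W).
\end{equation}
We set
\begin{equation*}
  \rho = \rho(p), \qquad K = 1 + \delta^{-1}|p| \sum_s |b_s|, \qquad T = 3(K+K^2)/\rho.
\end{equation*}
By Step 1, there is a linear form $f$ on $\cM(Tq)$ such that the numbers $f(m_w(Tq))$ are not all zero. We take $u \in W$ for which $|f(m_u(Tq))|$ is maximal. By \eqref{eq:far}, the convex sector
\begin{equation*}
  \Sigma = \{ tq + r\,up \mid t,r \ge 0,\ (t,r) \ne (0,0) \}
\end{equation*}
lies in $V_{\reg}$. We extend $f$ to a horizontal section of the dual bundle over $\Sigma$, and define $F_w = f(m_w) : \Sigma \to \CC$.

\emph{Step 3. Growth in the direction $up$.}
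By \eqref{eq:system-m} and \eqref{eq:far}, the functions
\begin{equation*}
  r \mapsto e^{-r|p|^2} F_w(Tq + r\,up) \quad (w \in W)
\end{equation*}
satisfy the assumptions of Lemma~\ref{lem:ODE}, with $d_w = (up,wp) - |p|^2$. By the choice of $u$ and part (c) of that lemma, the component of index $u$ has a non-zero limit.

Next we restrict \eqref{eq:system-m} to the segment from $r\,up$ to $Tq + r\,up$. Its length does not depend on $r$. By \eqref{eq:far}, the coefficients of the resulting system for $F$ are bounded uniformly in $r \ge 1$. Gronwall's inequality gives a constant $K'$ such that
\begin{equation*}
  \|F(Tq + r\,up)\| \le K' \|F(r\,up)\| \quad (r \ge 1).
\end{equation*}
Consequently,
\begin{equation}
  \label{eq:lower-bound}
  \liminf_{r \to \infty} e^{-r|p|^2} \|F(r\,up)\| > 0.
\end{equation}

\emph{Step 4. Conclusion.}
The form $f' = f \circ u$ is a horizontal section of the dual bundle over the ray $\RR_{>0}\,p$. Since $m_w(r\,up) = u \cdot m_{u^{-1}w}(rp)$, we have
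\begin{equation*}
  e^{-r|p|^2} F_w(r\,up) = (f'(p) \otimes g) \, G_{u^{-1}w}(p,r).
\end{equation*}
By Lemma~\ref{lem:limit}, the right hand side tends to $0$ if $w \ne u$, and to $(f'(p) \otimes g) L_M(p)$ if $w = u$. The latter number is therefore non-zero by \eqref{eq:lower-bound}.
\end{proof}

\subsection{The duality theorem}
\label{subsec:main}

It remains to return to the connection $\nabla^{\KZ}$. By \eqref{eq:conjugate-root}, \eqref{eq:b-dagger} and \eqref{eq:nabla}, the two connections on $\cM \otimes \sigma^*\cM^{\dagger}$ are related by
\begin{equation*}
  \nabla^{\KZ} = \nabla + \sum_s b_s \, d\log|\alpha_s|^2.
\end{equation*}
The function
\begin{equation*}
  \mu(p) = \exp\Big( -\sum_s b_s \log|\alpha_s(p)|^2 \Big)
\end{equation*}
is single-valued, nowhere zero and $W$-invariant on $V_{\reg}$. By Lemma~\ref{lem:limit}, $\mu L_M$ is a $W$-invariant global section of the local system $\KZ(M) \otimes \sigma^*\KZ(M^{\dagger})$.

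\begin{theorem}
\label{thm:KZ-duality}
For every $W$ and $\gamma$, the maps
\begin{equation*}
  \theta_M : \sigma^*\KZ(M^{\dagger})^{\vee} \to \KZ(M),
  \quad g \mapsto (1 \otimes g)(\mu L_M)
  \quad (M \in \cO(V,\gamma))
\end{equation*}
form a natural isomorphism of $W$-equivariant local systems on $V_{\reg}$.
\end{theorem}
\begin{proof}
By the above discussion, $\theta_M$ is a morphism of $W$-equivariant local systems. It is natural in $M$ by \eqref{eq:dinatural}.

Its source and target have the same rank. Indeed, the rank of the finitely generated graded $X$-module $M$ is
\begin{equation*}
  \lim_{N \to \infty} \frac{n!}{N^n} \sum_{\mathrm{Re}\, a \le N} \dim M_a,
\end{equation*}
and the same expression gives the rank of $M^{\dagger}$ over $Y$.

Suppose that $M$ is simple. If $M_{\reg} = 0$, then both sides are zero. Otherwise $\theta_M$ is injective on each fiber by Lemma~\ref{lem:nondegenerate}, and hence bijective. The source and the target of $\theta$ are exact functors of $M$. Thus the general case follows by induction on the length of $M$ and the five lemma.
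\end{proof}

\begin{remark}
Fix $p \in V_{\reg}$. The map $\sigma$ induces an isomorphism of braid groups
\begin{equation*}
  \sigma_* : \pi_1(V_{\reg}/W, p) \to \pi_1(V^*_{\reg}/W, \bar{p}).
\end{equation*}
In terms of monodromy, Theorem~\ref{thm:KZ-duality} says that $\KZ(M^{\dagger})$ is naturally the dual space of $\KZ(M)$, with $\sigma_*(\beta)$ acting as the transpose of $\beta^{-1}$. The monodromy factors through the Hecke algebras, and $\beta \mapsto \sigma_*(\beta)^{-1}$ induces an anti-isomorphism between them. So the duality of Hecke modules induced by $(-)^{\dagger}$ is the one given by this anti-isomorphism. This is the form in which the conjecture appears in \cite{GGOR}.
\end{remark}

\subsection{Unitary modules}

Suppose that $\gamma_{s^{-1}} = \overline{\gamma_s}$ for all $s \in \mathcal{S}$. Then $A$ has an antilinear anti-involution $*$ with $y^* = \bar{y}$ and $w^* = w^{-1}$. Following \cite{ES}, we call $M \in \cO_+$ \emph{unitary} if it has a positive definite Hermitian form such that $(am,m') = (m,a^*m')$ for all $a \in A$ and $m, m' \in M$.

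\begin{corollary}
\label{cor:unitary}
If $M \in \cO_+$ is unitary, then $\KZ(M)$ has a positive definite Hermitian form invariant under the braid group.
\end{corollary}
\begin{proof}
We have $\overline{b_s} = b_{s^{-1}} = b^{\dagger}_s$. Hence $h^* = h$, the spaces $M_a$ are mutually orthogonal, and $\mu$ is positive. The map $j : M \to M^{\dagger}$, $m \mapsto (-,m)$ is an antilinear bijection satisfying
\begin{equation*}
  j(ym) = \bar{y}\, j(m), \qquad j(\bar{y}m) = y\, j(m), \qquad j(wm) = w\, j(m).
\end{equation*}
It therefore identifies $\sigma^*\cM^{\dagger}$ with the complex conjugate of $\cM$, compatibly with $W$ and with both connections. So elements of $\cM(p) \otimes \cM^{\dagger}(\bar{p})$ are sesquilinear forms on $\cM(p)^*$. If $\{m_i\}$ is an orthonormal basis of $M$ consisting of homogeneous elements, then
\begin{equation*}
  E(p,\bar{p}) = \sum_i m_i(p) \otimes \overline{m_i(p)},
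\end{equation*}
which is a positive semidefinite Hermitian form.

Since $z$ is central in $\CC W$, we have $\sum_s b_s (E_{sw} - E_{ws}) = 0$. By \eqref{eq:system}, $E$ is horizontal along each curve $r \mapsto (rp, r^{-1}\lambda)$ with $r > 0$. By flatness, $G_1(p,t)$ is thus also the parallel transport of $e^{-t|p|^2} E(\sqrt{t}\,p, \sqrt{t}\,\bar{p})$ along the curve $r \mapsto (rp, r\bar{p})$. This transport preserves positivity. Hence $\mu L_M$ is a positive semidefinite invariant Hermitian form on $\KZ(M)^{\vee}$. It is non-degenerate by Theorem~\ref{thm:KZ-duality}, and its dual form has the required properties.
\end{proof}

\end{document}
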